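# Plane curves via a Hilbert modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev showed that 18 of the 19 irreducible maximal sextics with a type $\mathbf E_7$ point have cyclic fundamental group, and that the last group is finite with commutant $SL(2,\mathbb F_{19})$. We extend this theorem to a two-parameter series of curves of degrees $d=6k$ with a point of multiplicity $d-3$. The nonabelian groups are $SL(2,\mathbb Z/N)\times\mathbb Z_d$, with $N$ explicit and unbounded. They come from the Hilbert modular group of $\mathbb Q(\sqrt5)$.

## 1. Introduction

### 1.1. Motivation

By the *group* of a curve $B\subset\mathbb P^2$ we mean $\pi_1(\mathbb P^2\smallsetminus B)$. In [3], A. Degtyarev classified the irreducible sextics with simple singularities, total Milnor number 19, and a type $\mathbf E_7$ point. There are 19 of them. Their groups are $\mathbb Z_6$, except for the sextic with singularities $\mathbf E_7\oplus2\mathbf A_4\oplus2\mathbf A_2$, which we call *exceptional*. Its group was identified by a computer calculation, and it is recorded in [1] as $SL(2,\mathbb F_{19})\times\mathbb Z_6$. For the later work on sextics, see [1], [5].

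In higher degrees, series of curves with finite nonabelian groups were constructed by M. Oka [9] and I. Shimada [11]. A. M. Uludağ [13] and D. Garber [7] used Cremona transformations to replace the group of a curve with a cyclic central extension. That operation preserves the nonabelian composition factors, so it cannot replace 19 with another prime. We know of no published irreducible curve whose group has commutant $SL(2,\mathbb F_p)$ with $p>19$.

We show that the computation of [3] is the first case of a theorem valid in all degrees divisible by six. The number 19 turns out to be the norm of an integer of $\mathbb Q(\sqrt5)$.

### 1.2. Principal results

Let $B$ be one of the 19 sextics. Fix integers $n\ge2$, $m\ge0$ such that $n+m+1=3k$ for an integer $k$, and put
$$d=6k,\qquad N=\gcd(m,\;n^2+7n+1).$$
In 2.2 we construct irreducible curves $B_{n,m}$ of degree $d$, with $B_{2,0}=B$. The $\mathbf E_7$ point is replaced with a point of multiplicity $d-3$. The other singularities of $B_{n,m}$ are $k-1$ nodes and $k$ copies of each remaining singular point of $B$.

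**Theorem 1.1.** *Assume that $m>0$ or $n=2$. Then the group of $B_{n,m}$ is finite. More precisely,*
$$\pi_1(\mathbb P^2\smallsetminus B_{n,m})\cong\begin{cases}SL(2,\mathbb Z/N)\times\mathbb Z_d&\text{if $B$ is exceptional},\\ \mathbb Z_d&\text{otherwise.}\end{cases}$$

The theorem is proved in 5.2, without machine computation. For $(n,m)=(2,0)$ one has $d=6$ and $N=19$, which is the result of [3].

**Corollary 1.2.** *Let $N>1$ be an integer not divisible by $25$, all of whose prime factors are $0$ or $\pm1\bmod5$. Then $SL(2,\mathbb Z/N)\times\mathbb Z_d$ is the group of an irreducible curve of some degree $d\le8N$ with a point of multiplicity $d-3$.*

Let $\varphi=(1+\sqrt5)/2$ and $\mathcal O=\mathbb Z[\varphi]$. A variant of the construction reaches the noncyclic quotients of $\mathcal O$ as well.

**Theorem 1.3.** *For each nonzero ideal $I\subset\mathcal O$ prime to $3$, there is an irreducible curve of some degree $d$, with a point of multiplicity $d-3$, whose group is a finite central extension of $SL(2,\mathcal O/I)$. If $I=(p)$ for a prime $p\equiv\pm2\bmod5$, $p\ge7$, this group is $SL(2,\mathbb F_{p^2})\times\mathbb Z_d$.*

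For the parameters omitted from Theorem 1.1, we determine all finite quotients.

**Proposition 1.4.** *Let $m=0$ and $n>2$. If $B$ is not exceptional, the group of $B_{n,0}$ is $\mathbb Z_d$. If $B$ is exceptional, the group has a largest finite quotient, which is $SL(2,\mathbb Z/N)\times\mathbb Z_d$.*

In this last case, we have not been able to decide whether the group itself is finite.

### 1.3. Tools and further results

We work with the trigonal model $\bar B\subset\Sigma_3$ of the sextic and with the braid relations found in [3]. The main step is the following statement, where $E\subset\Sigma_3$ is the exceptional section.

**Theorem 1.5.** *Let $B$ be exceptional. The quotient of $\pi_1(\Sigma_3\smallsetminus(\bar B\cup E))$ by the normal closure of the centers of the local groups of the four points $2\mathbf A_4\oplus2\mathbf A_2$ is isomorphic to a subgroup of index $6$ in $PSL(2,\mathcal O)$.*

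The proof rests on H. Yoshida's presentation of $PSL(2,\mathcal O)$ [14]. Finiteness in Theorem 1.1 then comes from J.-P. Serre's congruence subgroup theorem [10]. The three matrices used belong to one of the finite braid orbits found by B. Dubrovin and M. Mazzocco [6] in their study of the sixth Painlevé equation.

### 1.4. Contents of the paper

The curves are constructed in Section 2. Section 3 gives presentations of their groups and settles the nonexceptional cases. Theorem 1.5 is proved in Section 4, and the other statements in Section 5.

## 2. Trigonal curves

### 2.1. The trigonal model

We recall the description given in [3, §3.4]. The model $\bar B\subset\Sigma_3$ is an irreducible trigonal curve disjoint from $E$. It has a distinguished node, with both branches transversal to the fiber, and a distinguished branch at this node. One recovers $B$ by two elementary transformations centered on this branch, followed by the contraction of the exceptional section.

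Choose affine coordinates so that the fiber at infinity is nonsingular. Then $\bar B$ is given by
$$\Phi(x,y)=y^3+g_2(x)y+g_3(x)=0,\qquad \deg g_2\le6,\quad\deg g_3\le9.$$
Let $S\subset\mathbb C$ be the set of singular fibers, and let $\xi\in S$ be the fiber of the distinguished node.

### 2.2. The curves $B_{n,m}$

Let $f,q,s\in\mathbb C[x]$ satisfy $\deg f=k\ge1$ and $\deg s<\deg q=3k-1$. Denote by $D(f,q,s)\subset\mathbb P^2$ the closure of the curve
$$\Phi\bigl(f(x),\,s(x)+q(x)u\bigr)=0$$
in the $(x,u)$-plane, with all components $x=\mathrm{const}$ discarded. The equation is cubic in $u$. Hence the common point $P$ of the lines $x=\mathrm{const}$ has multiplicity $\deg D-3$.

To obtain $B_{n,m}$, take any $f$ of degree $k$ without critical values in $S$. Pick $x_0\in f^{-1}(\xi)$ and $x_1\notin f^{-1}(S)$, and let
$$q=(x-x_0)^n(x-x_1)^m.$$
Near $x_0$ and $x_1$, the three roots $y$ of $\Phi(f(x),y)$ are holomorphic in $x$. Let $s$ agree with the distinguished branch modulo $(x-x_0)^n$ and with one of the roots modulo $(x-x_1)^m$. Put $B_{n,m}=D(f,q,s)$. Our results hold for all choices made here. By 2.1, $B_{2,0}=B$.

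Factoring $\Phi$ near $x_0$ and $x_1$, we get
$$\Phi(f,s+qu)=(x-x_0)^{n+1}(x-x_1)^m\,\Psi(x,u),$$
where $\Psi$ has degree one in $u$ at each root of $q$. Thus $\Psi$ is an equation of $B_{n,m}$, and its degree is $9k-3k=6k$. Apart from $P$, the singular points are those of the pull-back $f^*\bar B\subset\Sigma_{3k}$, with the node over $x_0$ omitted. This is the list stated in 1.2.

## 3. The fundamental group

### 3.1. A presentation

Let $\Pi=\pi_1(\mathbb C^2\smallsetminus\bar B)$. It is generated by a geometric basis $a,b,c$ of a nonsingular fiber, subject to the braid relations of the fibers in $S$. We use the basis $\alpha_1,\alpha_2,\alpha_3$ of [3, §4.5]: $b$ and $c$ are meridians of the two branches at the distinguished node, and $b$ belongs to the distinguished branch. Put $\rho=abc$.

The node gives $[b,c]=1$. The product of all local monodromies is the conjugation by $\rho^3$, so $\rho^3$ is central. Since $\bar B$ is irreducible, $a,b,c$ are conjugate.

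Given $(f,q,s)$, let $x_i$ be the distinct roots of $q$. Let $g_i\in\Pi$ be the class, up to conjugation, of the loop
$$\bigl(f(x),\,s(x)+q(x)u_0\bigr),$$
where $u_0$ is generic and $x$ runs over a small circle about $x_i$. These elements play the role of the *slopes* of [4].

**Proposition 3.1.** *Assume that $f_*\colon\pi_1(\mathbb C\smallsetminus f^{-1}(S))\to\pi_1(\mathbb C\smallsetminus S)$ is onto and that each point of $S$ has a simple preimage that is not a root of $q$. Then $D=D(f,q,s)$ is irreducible, and its group is the quotient of $\Pi$ by the relations*
$$\text{all $g_i$ are central},\qquad \rho^{3k}=\prod g_i .$$

*Proof.* Since $f_*$ is onto, the monodromy is transitive on the three sheets, and $D$ is irreducible.

Let $U$ be the complement of $D$, the lines $x=x_i$, and the line at infinity. In the coordinates $x$ and $y=s+qu$, it is given by $q(x)\Phi(f(x),y)\ne0$. Let $H$ be the fundamental group of $\mathbb C\smallsetminus(f^{-1}(S)\cup\{x_i\})$. Let $H_0\subset H$ be the normal subgroup generated by the loops about the punctures other than the $x_i$. The Zariski–van Kampen theorem presents $\pi_1(U)$ as the quotient of $\langle a,b,c\rangle\rtimes H$ by the normal closure of $H_0$. Here $H$ acts on the free group through $f_*$ and the braid monodromy of $\bar B$.

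The subgroup $f_*(H_0)$ is normal and contains a simple loop about each point of $S$, so it is all of $\pi_1(\mathbb C\smallsetminus S)$. Therefore all relations of $\Pi$ hold in $\pi_1(U)$, and $H$ centralizes $a,b,c$. Thus
$$\pi_1(U)=\Pi\times\pi_1(\mathbb C\smallsetminus\{x_i\}),$$
the projections being induced by $(x,y)\mapsto(f(x),y)$ and $(x,y)\mapsto x$.

Let $\gamma_i$ be a geometric basis of the second factor. Up to conjugation, a meridian of the line $x=x_i$ is $(g_i,\gamma_i)$. The inverse of a meridian of the line at infinity is the loop $|x|=R$, $u=u_0x$, with $R,|u_0|\gg0$. Along it, $y$ dominates the roots of $\Phi(f(x),\cdot)$ and makes $3k$ turns, so its class is $(\rho^{3k},\prod\gamma_i)$. Killing these meridians and eliminating the $\gamma_i$ gives the statement. ∎

**Corollary 3.2.** *The curve $B_{n,m}$ is irreducible, and its group is the quotient of $\Pi$ by the relations*
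$$b^nc\ \text{ and }\ b^m\ \text{ are central},\qquad\rho^{3k}=b^{n+m}c.\tag{3.1}$$

*Proof.* For $k=1$, this is [3, §§4.1, 4.5]. Let $k\ge2$. The covering of $\mathbb C\smallsetminus S$ defined by the image of $f_*$ is dominated by $f$. Hence it extends to an unramified covering of $\mathbb C$ and is trivial. Each point of $S$ has $k$ simple preimages, at most one of which is a root of $q$. So Proposition 3.1 applies. The orders of contact with the branches give $g_0=b^nc$ and $g_1=b^m$. ∎

### 3.2. The nonexceptional sextics

Write $\{x,y\}_l$ for the relation $xyx\ldots=yxy\ldots$ with $l$ letters on each side. For odd $l$, conjugation by this word interchanges $x$ and $y$, and its square $(xy)^l$ commutes with both.

**Proposition 3.3.** *If $B$ is not exceptional, then $\Pi$ is abelian.*

*Proof.* The relations quoted below are braid relations, simplified by means of $[b,c]=1$. Hence they hold in $\Pi$, possibly after replacing $B$ with its complex conjugate. We list the singularities other than $\mathbf E_7$.

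*The sets $\mathbf A_{12}$, $\mathbf A_8\oplus\mathbf A_4$, $\mathbf E_6\oplus\mathbf A_6$, $\mathbf E_8\oplus\mathbf A_4$.* By [3, §6.3], $a^{-1}ba=c$, whence $\rho^{-1}b\rho=c$. The three conjugates of $b$ by powers of $\rho$ therefore commute pairwise. They generate an abelian normal subgroup, which contains $b$, $c$, and their conjugate $a$.

*The sets $\mathbf A_{10}\oplus\mathbf A_2$, $\mathbf A_6\oplus\mathbf A_4\oplus\mathbf A_2$, $\mathbf E_6\oplus\mathbf A_4\oplus\mathbf A_2$, $\mathbf E_8\oplus2\mathbf A_2$.* By [3, §6.5], up to interchanging $b$ and $c$, we have $\{a,b\}_3$ and $\{a,c\}_l$ with $l$ odd. Then
$$\rho^3=cac\cdot bab\cdot cab=(ca)^2\cdot bacab,$$
and $bacab$ commutes with $a$. Thus both $(ca)^2$ and $(ca)^l$ commute with $a$, and so does $c$. Now $\{a,c\}_l$ gives $a=c$, and $\Pi$ is abelian.

*The set $2\mathbf E_6$.* By [3, §6.6], $\rho a\rho^{-1}=b$ and $\rho b\rho^{-1}=c$. So $\rho$ permutes $a,b,c$ cyclically, and they commute pairwise.

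*The set $2\mathbf A_6$.* By [3, §6.7], we have $\{a,b\}_7$ and $c=a^{-1}b^{-1}aba$. Work modulo the center, and put $t=(ab)^{-2}$, $w=(ab)^3a$. Then
$$t^7=w^2=1,\qquad a=t^{-2}w,\qquad b=wt^{-2},\qquad aba=tw.$$
Since $\rho=acb=b^{-1}(aba)b$, we have $(tw)^3=1$. This gives $c=wt^4wtw=wt^3wt^{-1}$, and then
$$bc=wt^{-2}wt^3wt^{-1},\qquad cb=wt^4wt^{-1}.$$
Hence $w=t^3$. So $\Pi$ is cyclic modulo its center, and therefore abelian. ∎

### 3.3. The exceptional sextic

From now on, $B$ is exceptional. Put $b'=aba^{-1}$ and $c'=aca^{-1}$. By [3, §6.8], the defining relations of $\Pi$ are
$$[b,c]=1,\qquad\{a,b\}_5,\qquad\{a,c\}_5,\qquad\rho^3\text{ is central},\tag{3.2}$$
together with $\{b,c'\}_3$. (The braid relation of the second $\mathbf A_2$ point is replaced with the centrality of $\rho^3$.) Introduce the elements
$$w_1=ababa,\quad w_2=acaca,\quad v_1=c'bc',\quad v_2=b'cb',\quad h=w_1w_2 .$$
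Note that $hch^{-1}=b$.

**Lemma 3.4.** *Relations (3.2) imply $\{b,c'\}_3$, $\{c,b'\}_3$, and*
$$v_1=\rho^3a(w_1w_2)^{-1}b^3,\qquad v_2=\rho^3a(w_2w_1)^{-1}c^3,\tag{3.3}$$
$$\rho^3=b^{-1}(v_1a)\,bc^{-1}\,(v_2a)\,bc.\tag{3.4}$$

*Proof.* Using $w_1=babab$ and $w_2=cacac$, we get
$$w_2c^{-2}a^{-1}\cdot v_1\cdot b^{-1}w_1=cac\cdot bac\cdot bab=c\rho^3c^{-1}=\rho^3 .$$
Since $c^2h^{-1}=h^{-1}b^2$, this is the first identity in (3.3). It shows that $v_1bv_1^{-1}=c'$, which is $\{b,c'\}_3$. Relations (3.2) are symmetric in $b$ and $c$, which gives the statements on $v_2$. Finally, the right hand side of (3.4) equals
$$c'ba\cdot b\cdot b'ca\cdot bc=aca^{-1}(babab)a^{-1}cabc=ac\cdot bab\cdot cabc=\rho^3.\qquad∎$$

Thus (3.2) is a presentation of $\Pi$.

Up to conjugation, the local groups of the points $2\mathbf A_4\oplus2\mathbf A_2$ are generated by the pairs $(a,b)$, $(a,c)$, $(b,c')$, $(c,b')$. The first three are given in [3, §6.8]. For the last one, note that the skeleton of $\bar B$ is a tetrahedron with a bigon inserted in an edge. Its half-turn interchanges the two triangles and the two vertices of the bigon, and the canonical basis at the second vertex is $(a,c,b)$. Hence the four local centers are generated by $w_1^2,w_2^2,v_1^2,v_2^2$, and the group in Theorem 1.5 is
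$$Q=\Pi/(\rho^3=w_1^2=w_2^2=v_1^2=v_2^2=1).$$

## 4. The Hilbert modular group

### 4.1. The representation

Let $\varepsilon=\varphi^2$, so that $\varepsilon+\varepsilon^{-1}=3$, and write $e(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Put
$$\psi(a)=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad\psi(b)=e(\varepsilon),\qquad\psi(c)=e(\varepsilon^{-1}).$$
The symmetry $b\leftrightarrow c$ corresponds to the Galois conjugation. Both $ababa$ and $babab$ are sent to $\left(\begin{smallmatrix}0&-\varphi\\ \varphi^{-1}&0\end{smallmatrix}\right)$, and $\psi(\rho)$ has trace $-1$, hence order 3. So $\psi\colon\Pi\to SL(2,\mathcal O)$ is a homomorphism.

We have $\psi(h)=\operatorname{diag}(\varepsilon,\varepsilon^{-1})$, and (3.3) shows that $\psi(v_i)$ has trace 0. Thus $\psi(w_i^2)=\psi(v_i^2)=-1$, and $\psi$ induces a homomorphism from $Q$ to $\Gamma=PSL(2,\mathcal O)$.

### 4.2. A simply connected complex

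Let $K$ be the graph whose vertices are the unimodular vectors of $\mathcal O^2$ up to units, two vertices being adjacent if they form a basis. We regard the vertices as points of $\mathbb Q(\sqrt5)\cup\{\infty\}$. The group $\Gamma$ is transitive on them, and the stabilizer of $\infty$ is
$$T=\{z\mapsto\varepsilon^jz+t\mid j\in\mathbb Z,\ t\in\mathcal O\}.$$
The neighbors of $\infty$ are the elements of $\mathcal O$. Two of them are adjacent if and only if their difference is a unit. The link between such graphs and presentations of $SL_2$ is studied in [8].

Yoshida's theorem [14, Theorem 5.1], also reproduced in [12, §2], states the following. The group $\Gamma$ is generated by $\sigma\colon z\mapsto-1/z$ and the generators $\mu\colon z\mapsto\varepsilon z$, $\tau=e(1)$, $\eta=e(\varphi)$ of $T$. The defining relations are those of $T$ and
$$\sigma^2=(\sigma\mu)^2=(\sigma\tau)^3=1,\qquad\sigma\eta\sigma=\tau\eta^{-1}\sigma\eta^{-1}\mu .$$

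**Lemma 4.1.** *The complex obtained from $K$ by filling in all triangles is connected and simply connected.*

*Proof.* It is connected because $T$ and $\sigma$ generate $\Gamma$. Let $\tilde o$ be a lift of $\infty$ to the universal covering. Lift $T$ so that it fixes $\tilde o$, and lift $\sigma$ so that it takes $\tilde o$ to a neighbor.

Each relator contains $\sigma^{\pm1}$ at most three times. Its initial subwords move $\tilde o$ along an edge path of length at most three with closed projection. Such a path is closed, so the lifts satisfy the relations, and $\Gamma$ acts on the covering.

The orbit of $\tilde o$ contains all neighbors of $\tilde o$, hence all vertices. Since $T$ fixes $\tilde o$, this is the only vertex over $\infty$. ∎

### 4.3. Proof of Theorem 1.5

In $Q$, identities (3.3) read
$$v_1a=b^{-3}h,\qquad v_2a=c^{-3}h^{-1}.\tag{4.1}$$
Substituting them into (3.4) and using $hch^{-1}=b$, we get $hbh^{-1}=b^7c^{-1}$. So each element of $T'=\langle b,c,h\rangle\subset Q$ has the form $b^ic^jh^l$. It follows that $T'$ maps isomorphically onto the group
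$$\{z\mapsto\varepsilon^{2l}z+t\mid l\in\mathbb Z,\ t\in\Lambda\},\qquad\Lambda=\mathbb Z\varepsilon+\mathbb Z\varepsilon^{-1}=\mathbb Z\varepsilon+3\mathbb Z,$$
which has index 6 in $T$. Let $\chi\colon\mathcal O\to\mathcal O/\Lambda=\mathbb Z/3$ be the projection, with $\chi(1)=1$. Since $\varepsilon^2=3\varepsilon-1$, we have $\chi(\varepsilon^2z)=-\chi(z)$.

Let $K'$ be the graph with vertex set $Q/T'$ and base vertex $o$, whose edges are the translates of $\{o,w_1o\}$ and $\{o,v_1o\}$. It is connected, as $b,c,w_1$ generate $Q$. We have $w_2o=w_1o$ and $v_2o=v_1o=ao$, so the symmetry $b\leftrightarrow c$ preserves $K'$. There is an equivariant map $K'\to K$ sending $o$, $w_1o$, $v_1o$ to $\infty$, $0$, $-1$. We show that it is an isomorphism.

*Step 1: the map is a covering.* Since $w_1$ and $v_1$ are involutions, the neighbors of $o$ form the orbits $T'w_1o$ and $T'v_1o$. They map onto $\Lambda$ and $\mathcal O\smallsetminus\Lambda$, respectively.

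The stabilizer of $0$ in $T'$ is generated by $h$. This element fixes $w_1o$, because $hw_1=w_1h^{-1}$.

An element of $T'$ fixing $-1$ is determined by its multiplier $\varepsilon^{2l}$, and $l$ must be even. By (4.1), $v_1v_2=b^{-3}h^2c^3$ lies in $T'$ and has $l=2$. It fixes $v_1o$, because $v_2v_1\in T'$. So it generates the stabilizer of $-1$.

Hence each $z\in\mathcal O$ is the image of exactly one neighbor $[z]$ of $o$.

*Step 2: triangles lift to triangles.* We must check that $[z]$ and $[z+\varphi^j]$ are adjacent for all $z\in\mathcal O$ and $j\in\mathbb Z$. Call $(j,\chi(z))$ the *type* of this pair. Pairs of the same type differ by a translation in $T'$, and $h$ changes the type $(j,\chi)$ to $(j+4,-\chi)$. So it suffices to realize the twelve types with $-1\le j\le2$.

The element $g=bw_1=(ba)^{-2}$ satisfies $g^5=1$, and it moves the vertices of $K$ as follows:
$$\infty\mapsto\varepsilon\mapsto\varphi\mapsto1\mapsto0.$$
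Both $go=bw_1o$ and $g^2o=bao$ are adjacent to $o$. Hence the five vertices $g^io$ are pairwise adjacent. In particular, so are $[0],[1],[\varphi],[\varepsilon]$. By symmetry, so are $[0],[1],[-\varphi^{-1}],[\varepsilon^{-1}]$.

The elements $\rho$, $b^{-1}v_1=c'b$, and $c^{-1}v_2=b'c$ have order three and move $o$ to a neighbor, so the orbit of $o$ under each of them is a triangle. This shows that $[-1]$ is adjacent to $[-2]$, $[-1-\varepsilon]$, and $[-1-\varepsilon^{-1}]$.

These pairs realize all twelve types:

| | $\chi=0$ | $\chi=1$ | $\chi=-1$ |
|---|---|---|---|
| $j=-1$ | $\{\varepsilon^{-1},1\}$ | $\{1,\varphi\}$ | $\{-\varphi^{-1},0\}$ |
| $j=0$ | $\{0,1\}$ | $\{-2,-1\}$ | $\{\varphi,\varepsilon\}$ |
| $j=1$ | $\{0,\varphi\}$ | $\{1,\varepsilon\}$ | $\{-\varphi^{-1},1\}$ |
| $j=2$ | $\{0,\varepsilon\}$ | $h\{-1-\varepsilon^{-1},-1\}$ | $\{-1-\varepsilon,-1\}$ |

By Lemma 4.1, the covering $K'\to K$ is an isomorphism. The kernel of $Q\to\Gamma$ therefore fixes $o$. It lies in $T'$ and is thus trivial. Moreover, $Q$ is transitive on the vertices of $K$, so
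$$\Gamma=QT,\qquad[\Gamma:Q]=[T:T']=6.\qquad∎\tag{4.2}$$

### 4.4. Congruence quotients

We use Serre's theorem [10, §2.6] in the following form: *for each nonzero ideal $J\subset\mathcal O$, the kernel $\Gamma(J)$ of $SL(2,\mathcal O)\to SL(2,\mathcal O/J)$ is the normal closure of $e(J)$.*

Let $\psi_I\colon\Pi\to SL(2,\mathcal O/I)$ be the reduction of $\psi$. For a quotient $G$ of $\Pi$ with center $Z$, put
$$M(G)=\{i\varepsilon+j\varepsilon^{-1}\mid b^ic^j\in Z\}\subset\Lambda .$$
If $w_i^2,v_i^2\in Z$ for $i=1,2$, then $G/Z$ is a quotient of $Q$. In this case, conjugation by $h$ shows that $M(G)$ is a module over $\mathbb Z[\varepsilon^2]=\mathbb Z+3\mathcal O$.

**Proposition 4.2.** *Let $I\ne0$ be an ideal prime to $3$. Then $\psi_I$ is onto. Assume that $w_i^2,v_i^2\in Z$ for $i=1,2$, and that $M(G)$ contains $3I$ and $r\varepsilon$ for some integer $r\in I$ prime to $3$. Then the image of $\operatorname{Ker}\psi_I$ in $G$ is central.*

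*Proof.* Let $\Gamma'=\psi(\Pi)$. By Theorem 1.5, $\Gamma'/\{\pm1\}=Q$. Let $J\subset3\mathcal O\subset\Lambda$ be a nonzero ideal. Since $T$ normalizes $e(J)$, (4.2) shows that $e(J)$ has the same normal closure in $\Gamma'$ as in $SL(2,\mathcal O)$, namely $\Gamma(J)$. In particular, $\Gamma'\supset\Gamma(3)$, and
$$\Gamma'/\Gamma(3I)=\Gamma'/\Gamma(3)\times SL(2,\mathcal O/I).$$
So $\psi_I$ is onto. Since $\psi(bc)=e(3)$, the first factor is generated by the conjugate elements $a$ and $b$, which have order 3 there.

The map $\Pi\to G/Z$ factors through $\Gamma'$. It kills $e(3I)$, hence $\Gamma(3I)$. It also kills $e(r\varepsilon)$, whose image in the product is $(b^{\pm1},1)$. Thus it kills the first factor, and so it factors through $\psi_I$. ∎

## 5. The computation

The local centers are not killed by relations (3.1). We first show that they become central.

### 5.1. The local centers

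**Lemma 5.1.** *Let $G$ be a quotient of $\Pi$ in which (3.1) holds, and let $Z$ be its center. Assume that $n=2$ or that $b$ has finite order in $G/Z$. Then $w_i^2,v_i^2\in Z$ for $i=1,2$.*

*Proof.* Write $\equiv$ for congruence modulo $Z$, and put $y_i=v_i^2$. Since $c\equiv b^{-n}$, an element commuting with $a$ and $b$ is central. In particular, $w_1^2\in Z$.

*Step 1: both $y_i$ commute with $b$ and $b'$.* We know that $y_1$ commutes with $b,c'$ and that $y_2$ commutes with $c,b'$.

If $b$ has finite order in $G/Z$, then its conjugate $c\equiv b^{-n}$ generates the same cyclic subgroup. So $b\equiv c^j$ and $b'\equiv c'^j$ for some $j$, and the claim follows.

If $n=2$, the relations $\{b,c'\}_3$ and $\{c,b'\}_3$ give
$$y_1=(b^2c')^2\equiv(b^2b'^{-2})^2,\qquad y_2=(b'^2c)^2\equiv(b'^2b^{-2})^2 .$$
Thus $y_1\equiv y_2^{-1}$, and the claim follows again.

*Step 2: $w_2^2\in Z$.* Put $p_i=v_ia$, so that $p_2b=cp_2$. By (3.4), $p_2cp_1\equiv cb^{-1}$. Since $p_2c\equiv c^{-n}p_2$, we get $p_2p_1\equiv c^{n+1}b^{-1}$. By (3.3),
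$$w_2^2\equiv(w_2w_1)(w_1w_2)\equiv c^3v_2^{-1}a\cdot b^3v_1^{-1}a=c^3y_2^{-1}c^3\cdot p_2p_1\cdot(a^{-1}y_1a)^{-1}.$$
By Step 1, each factor on the right commutes with $b$. As $w_2^2$ also commutes with $a$, it is central.

*Step 3: $y_i\in Z$.* The centralizer $C$ of $y_i$ contains $Z,b,b'$, and hence $c,c',v_1,v_2$. Since $w_2w_1\equiv h^{-1}$, identities (3.3) give $ah^{-1},ah\in C$. So $C$ contains
$$ah\cdot ah^{-1}=w_1(bc)w_1^{-1}\equiv a^{1-n}.$$
As $w_1=bb'a^2b$, it follows that $a^2(bc)a^{-2}\in C$. Now
$$\rho^3=b'c'\cdot a^2(bc)a^{-2}\cdot a^3\cdot bc$$
shows that $a^3\in C$. Also, $a^m\in Z$. Since $n+m\equiv2\bmod3$, we have $\gcd(3,n-1,m)=1$. Hence $a\in C$, and $y_i$ is central. ∎

### 5.2. Proof of Theorem 1.1 and Proposition 1.4

Let $\pi$ be the group of $B_{n,m}$. The curve is irreducible, so the abelianization of $\pi$ is $\mathbb Z_d$. The nonexceptional cases follow from Corollary 3.2 and Proposition 3.3. Let $B$ be exceptional.

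Put
$$\zeta=n\varepsilon+\varepsilon^{-1}=3+(n-1)\varepsilon,\qquad I=(\zeta,m)\subset\mathcal O.$$
The norm of $\zeta$ is $N_0=n^2+7n+1=(n-1)^2+9n$, so $N\in I$. The number $N_0$ is odd, and if $3\mid N_0$, then $n\equiv m\equiv1\bmod3$. Hence $N$ is prime to 6, and therefore also to $n-1$. Modulo $N$, the equation $\zeta=0$ means $\varepsilon=-3/(n-1)$, and this value is a root of $t^2-3t+1$. Thus $\mathcal O/I=\mathbb Z/N$.

The group $L=SL(2,\mathbb Z/N)$ is perfect, as $N$ is prime to 6. Its Schur multiplier is trivial, as $4\nmid N$; see [2]. The epimorphism $\psi_I$ kills $b^nc$, $b^m$, and $\rho^3$, so it factors through $\pi$. Together with the abelianization, it gives an epimorphism $\pi\to L\times\mathbb Z_d$.

Let $G$ be a quotient of $\pi$ through which this epimorphism factors and which satisfies the hypothesis of Lemma 5.1. Then $M(G)$ is a $(\mathbb Z+3\mathcal O)$-module containing $\zeta$ and $m\varepsilon$. It therefore contains $3I$ and $(n+\varepsilon^2)\zeta=N_0\varepsilon$, hence also $N\varepsilon$. By Proposition 4.2, $G$ is a central extension of $L$. Such an extension splits, and comparing the abelianizations gives $G=L\times\mathbb Z_d$.

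If $m>0$ or $n=2$, we can take $G=\pi$, which proves Theorem 1.1. For Proposition 1.4, let $G_1$ be any finite quotient of $\pi$, and take for $G$ the image of $\pi$ in $G_1\times L\times\mathbb Z_d$. It follows that $\pi\to G_1$ factors through $L\times\mathbb Z_d$. ∎

### 5.3. Proof of Corollary 1.2

The polynomial $t^2+7t+1$ has discriminant 45. By quadratic reciprocity and Hensel's lemma, it has a root modulo $N$. This root is neither 0 nor 1. Represent it by an integer $n$ with $2\le n<3N$ and $n+N\equiv2\bmod3$, and apply Theorem 1.1 with $m=N$. The degree is $2(n+N+1)\le8N$. ∎

### 5.4. Proof of Theorem 1.3

Choose finitely many pairs of positive integers $(i,j)$ such that the numbers $i\varepsilon+j\varepsilon^{-1}$ generate the lattice $I\cap\Lambda$. Let $g_1,\dots,g_r$ be the corresponding elements $b^ic^j$, together with $w_1^2,w_2^2,v_1^2,v_2^2$.

Up to conjugation, each of these elements is the boundary of a small holomorphic arc $(x(t),y(t))$ that is not contained in $\bar B$ and has $x(t)$ nonconstant:

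- At a point $y^2=x^l$, $l=3,5$, the arc $(t^2,2t^l)$ represents the generator of the local center.
- At the node, take $x-\xi=t^{\min(i,j)}$ and choose $y(t)$ with orders of contact $i$ and $j$ with the two branches.

The classes of these loops depend only on the arcs modulo $t^\nu$, for some $\nu$.

Pick distinct points $x_1,\dots,x_r$, and choose polynomials $f,s$ whose expansions at these points agree with the arcs modulo $t^\nu$. By further interpolation at other points, arrange that each point of $S$ has a simple preimage and that $f$ has a critical value outside $S$. We can take for $k=\deg f$ any sufficiently large prime. Let $q=\prod(x-x_l)^{\nu_l}$, with $\nu_l\ge\nu$ and $\sum\nu_l=3k-1$.

The index of the image of $f_*$ divides $k$. It is not $k$, since $f$ is ramified over $\mathbb C\smallsetminus S$. So Proposition 3.1 applies, and the group $G$ of the irreducible curve $D(f,q,s)$ is
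$$\Pi\big/\bigl(g_1,\dots,g_r\text{ are central},\ \rho^{3k}=g_1\cdots g_r\bigr).$$

Under $\psi_I$, four of the $g_l$ map to $-1$, and the others map to 1, as does $\rho^3$. Hence $\psi_I$ factors through $G$. The group $M(G)$ contains $I\cap\Lambda$, and so it contains $3I$ and $|\mathcal O/I|\,\varepsilon$. By Proposition 4.2, $G$ is a central extension of $SL(2,\mathcal O/I)$. By Schur's theorem, a group whose center has finite index has finite commutant. The abelianization of $G$ is $\mathbb Z_d$, so $G$ is finite.

For $I=(p)$ as in the statement, the group $SL(2,\mathbb F_{p^2})$ is perfect with trivial Schur multiplier. The extension therefore splits, and $G=SL(2,\mathbb F_{p^2})\times\mathbb Z_d$. ∎
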